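\documentclass[letterpaper,11pt]{amsart}
\usepackage{times}
\usepackage[margin=1.00in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[linesnumbered,lined,ruled,noend]{algorithm2e}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\ep}{\varepsilon}
\newcommand{\tout}{\mathrm{out}}
\newcommand{\tin}{\mathrm{in}}

\begin{document}
\title{A Short Analysis of Two-Phase Matrix Balancing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Osborne-Parlett-Reinsch iteration in the $L_\infty$ norm rescales a square matrix,
one index at a time, so as to equalize the largest entries of each row and the
corresponding column. Schulman and Sinclair proved that a randomized two-phase version
of the iteration reduces the imbalance of any irreducible $n\times n$ matrix from
$\rho$ to $\ep$ in $O(n^3\log(n\rho/\ep))$ operations, with high probability. We give
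an elementary and self-contained proof of their theorem in under two pages. The proof
never constructs a limit of the iteration. Its main step sorts the logarithms of the
scaling factors and covers each gap between them by intervals whose lengths are the
initial imbalances. The same argument gives the same bound, deterministically, when
each phase visits the indices in cyclic order.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection{Background and discussion of results}
Eigenvalue routines usually begin by replacing their input $A$ with a similar matrix
$D^{-1}AD$, where the diagonal matrix $D$ is chosen to give each row about the same
norm as the corresponding column. This preserves the spectrum and tends to improve
numerical accuracy. The usual way to find $D$ is an iteration due to
Osborne~\cite{Osborne} and Parlett and Reinsch~\cite{PR}. Our subject is its
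$L_\infty$ version.

Only the magnitudes of the entries matter, so let $A$ be a non-negative irreducible
$n\times n$ matrix, $n\ge2$. Its diagonal need not be zero. Put
$a_i^\tout=\max_j a_{ij}$ and $a_i^\tin=\max_j a_{ji}$. The {\it imbalance\/} of $A$ is
$\rho=\max_i|\ln(a_i^\tout/a_i^\tin)|$, and $A$ is {\it $\ep$-balanced\/} if
$\rho\le\ep$. A {\it balancing operation\/} at $i$ multiplies column $i$ by
$(a_i^\tout/a_i^\tin)^{1/2}$ and divides row $i$ by the same number. The result is
{\it equivalent\/} to $A$, in the sense that the product of the entries around every
cycle of indices is unchanged.

Schulman and Sinclair~\cite{SS} split this operation in two. A {\it raising
operation\/} at $i$ carries it out only if $a_i^\tout>a_i^\tin$, and a {\it lowering
operation\/} only if $a_i^\tout<a_i^\tin$. Their algorithm gives each kind its own
phase.

\begin{algorithm}
\DontPrintSemicolon
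\KwIn{An irreducible non-negative $n\times n$ matrix $A$ and a phase length $T$.}
{\it Raising phase:} apply $T$ raising operations at independent, uniformly random indices\;
{\it Lowering phase:} apply $T$ lowering operations at independent, uniformly random indices\;
Return the current matrix\;
\caption{The two-phase algorithm of \cite{SS}}
\end{algorithm}

Our purpose is to give a short proof of their main result
\cite[Theorem~3]{SS},\footnote{Statement numbers refer to the arXiv version
of~\cite{SS}.} which we state with an explicit phase length. We assume throughout that
$0<\ep<\rho$, since if $\rho\le\ep$ one may take $T=0$.

\begin{theorem}[Schulman and Sinclair]\label{thm:main}
Let $A$ be any irreducible non-negative $n\times n$ matrix, let $\rho$ be its
imbalance, and let $0<\delta<1$. If $T\ge n^3\ln\bigl(2n^4\rho/(\ep\delta)\bigr)$, then
the output of the two-phase algorithm is equivalent to $A$, and is $\ep$-balanced with
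probability at least $1-\delta$. In particular, $O(n^3\log(n\rho/\ep))$ operations
suffice for success probability $1-1/n$.
\end{theorem}

The phase length obtained in \cite{SS} is $6n^3\ln(2n\rho/(\ep\delta))$, so nothing is
lost in the constants. Schulman and Sinclair also ask what happens when the indices are
chosen deterministically. For the two-phase algorithm, a few more lines show that the
bound is unaffected. By a {\it sweep\/} we mean $n$ operations, one at each index, in
any order.

\begin{theorem}\label{thm:sweep}
If each phase consists instead of $K\ge n^2\ln(n^3\rho/\ep)$ sweeps, then the output is
always $\ep$-balanced.
\end{theorem}

Here is an outline of the proof. Both theorems follow from one inequality
(Proposition~\ref{prop:total}): on a logarithmic scale, the total amount of raising
still to come is at most $\binom n2$ times the sum of the present raising imbalances.
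The expected size of a random step is $1/2n$ times that sum, so the remaining work
decays geometrically at rate $n^{-3}$.

The inequality rests on two ideas. The first is to stop each operation just short of
balance, which by continuity costs nothing. Every index that has ever been raised then
has a row maximum {\it strictly\/} larger than its column maximum, and this is all we
need to know about the history of the process. The second is to attach to each index
the interval from its initial column maximum up to its initial row maximum. When the
indices are sorted by how far they have been raised, a gap of size $g$ in the list
forces these intervals to cover a segment of length~$g$.

\subsection{Related work}
The only earlier proof of Theorem~\ref{thm:main} that we know of is the original
one~\cite{SS}, and we retain its framework. From it we take the logarithmic
formulation, the fact that the two phases do not interfere, and the use of the
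remaining amount of raising as a measure of progress. Our Proposition~\ref{prop:total}
is a form of their Proposition~9. They too order the vertices by the amount of raising
and look for a heavy edge that crosses a cut in this order (their Lemma~14).

The difference lies in how the inequality is proved, which accounts for most of the
twelve auxiliary statements behind the theorem in~\cite{SS}. There one first shows that
the raising phase has a limit, using a lower bound on the entries and a potential
function with factorial coefficients, and then that the limit is unique, using a
monotone coupling. The limit defines a height, a level and a momentum for every vertex.
These are related by two inductions, and the crossing edge comes from an analysis of
how a sink component approaches the limit. We use none of these steps. Strictness
yields the crossing edge immediately, and the covering argument replaces the
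inductions. We do not reprove the uniqueness of the limit, which is of independent
interest but turns out not to be needed.

Two of our devices are familiar from analysis. Perturbing a weak inequality into a
strict one is the usual first step in proofs of maximum principles. Deducing
exponential decay from a bound on a tail sum is a discrete form of an integral
inequality of Haraux and Komornik (see~\cite{Komornik}).

Convergence of the $L_\infty$ iteration without phases was proved, with no rate, by
Chen~\cite{Chen}. Combinatorial algorithms for exact $L_\infty$ balancing appear
in~\cite{Schneider,YTO}. For finite $p$, the $L_p$ iteration has been analyzed as
coordinate descent on a smooth convex function by Ostrovsky, Rabani and
Yousefi~\cite{ORY1,ORY2}, Altschuler and Parrilo~\cite{AP}, and Cai, Altschuler and
Diakonikolas~\cite{CAD}. Those bounds are polynomial in $1/\ep$ and do not cover
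$p=\infty$. Amir, Nazarov and Peres~\cite{ANP} study the dynamics that replaces a value
$f_v$ on an undirected graph by the mean of the largest and smallest neighboring
values. This is $L_\infty$ balancing in the special case $a_{uv}=e^{f_v-f_u}$ on the
edges. With prescribed boundary values they obtain bounds of order $n^3\log(n/\ep)$ for
both random and cyclic updates, which parallel Theorems~\ref{thm:main}
and~\ref{thm:sweep}.

\section{Preliminaries}\label{sec:prelim}

As in \cite{SS}, we represent $A$ by the digraph on $\{1,\dots,n\}$ that has an edge
$(u,v)$ of weight $\alpha_{uv}=\ln a_{uv}$ whenever $a_{uv}>0$. Self-loops are allowed.
An assignment of real weights to these edges is called a {\it graph function}. Let
$\alpha_v^\tout$ and $\alpha_v^\tin$ be the largest weights of an edge out of $v$ and
of an edge into $v$; both exist by irreducibility. Define
\[
  d_v=\alpha_v^\tout-\alpha_v^\tin,\qquad
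  \rho_v^R=\max\{0,d_v\},\qquad
  \rho_v^L=\max\{0,-d_v\},\qquad
  \sigma(\alpha)=\sum_v\rho_v^R .
\]
We call $\rho_v^R$ and $\rho_v^L$ the {\it raising\/} and {\it lowering imbalances\/}
at $v$. The matrix is $\ep$-balanced exactly when all of them are at most~$\ep$.

To {\it raise $v$ by $x\ge0$\/} is to add $x$ to the weight of each edge into $v$ and
subtract $x$ from the weight of each edge out of $v$, so that a self-loop is unchanged.
A raising operation at $v$ raises it by $\rho_v^R/2$. If we start from $\alpha$ and
raise each vertex $v$ by a total of $r_v$, we arrive at the graph function
\begin{equation}\label{eq:beta}
  \beta_{uv}=\alpha_{uv}+r_v-r_u .
\end{equation}
Reversing all the edges interchanges raising and lowering, both for operations and for
imbalances. So every statement about one has a counterpart for the other.

\begin{lemma}\label{lem:step}
Raising $v$ by $x\ge0$ decreases $d_v$ by at most $2x$, and does not decrease $d_u$ for
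any $u\ne v$. Consequently a raising operation increases no lowering imbalance, and a
lowering operation increases no raising imbalance.
\end{lemma}

\begin{proof}
Each weight changes by at most $x$, so $d_v$ changes by at most $2x$. At a vertex
$u\ne v$, outgoing weights can only increase and incoming weights can only decrease.
For the second sentence, note that a raising operation at $v$ does nothing unless
$d_v>0$, in which case $x=d_v/2$ and so $d_v$ remains non-negative. The claim about
lowering follows by reversing the edges.
\end{proof}

\section{Convergence of the raising phase}\label{sec:conv}

This section proves the following bound, which holds whatever the order of the
operations.

\begin{prop}\label{prop:total}
In any sequence of raising operations starting from a graph function $\alpha$, the
amounts by which vertices are raised sum to at most $\binom n2\sigma(\alpha)$.
\end{prop}

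We derive it from a lemma that compares two graph functions and makes no reference to
the algorithm.

\begin{lemma}\label{lem:gap}
Let $\alpha$ and $\beta$ be related by \eqref{eq:beta}, where
$0\le r_1\le r_2\le\dots\le r_n$. Suppose that $\beta_v^\tin<\beta_v^\tout$ whenever
$r_v>0$. Then $r_1=0$, and $r_{k+1}-r_k\le\sigma(\alpha)$ for $1\le k<n$.
\end{lemma}

\subsection{Proof of Proposition~\ref{prop:total}}
It is enough to consider finite sequences. Fix the sequence of vertices. For
$0<\theta\le\frac12$, consider the process in which each step raises its vertex $v$ by
$\theta$ times the current value of $\rho_v^R$, and let $r_v$ be the total amount by
which $v$ is raised. The case of interest is $\theta=\frac12$. Each $r_v$ is computed
by finitely many sums, products and maxima, and so is continuous in $\theta$. It
therefore suffices to prove the bound for $\theta<\frac12$.

In that case a positive $d_v$ stays positive: by Lemma~\ref{lem:step}, a step at $v$
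leaves at least a fraction $1-2\theta$ of it, and steps elsewhere do not decrease it.
Since $v$ moves only when $d_v>0$, the final graph function $\beta$ satisfies
$\beta_v^\tin<\beta_v^\tout$ whenever $r_v>0$. Renumber the vertices so that
$r_1\le\dots\le r_n$. Lemma~\ref{lem:gap} gives $r_k\le(k-1)\sigma(\alpha)$, and we sum
over~$k$. \qed

\subsection{Proof of Lemma~\ref{lem:gap}}
If $(u,v)$ is a heaviest edge of $\beta$, then $\beta_v^\tin\ge\beta_v^\tout$, so
$r_v=0$. Hence $r_1=0$.

Now fix $k$ with $g=r_{k+1}-r_k>0$. Among the edges $(p,q)$ with $p>k$, choose one for
which $b=\beta_{pq}$ is largest. Every vertex $v>k$ has $r_v>0$, so
\begin{equation}\label{eq:below}
  \beta_v^\tin<\beta_v^\tout\le b\qquad\text{for all } v>k .
\end{equation}
Since $\beta_q^\tin\ge b$, we must have $q\le k$. Then \eqref{eq:beta} gives
\begin{equation}\label{eq:cross}
  \alpha_p^\tout\ge\alpha_{pq}=b+r_p-r_q\ge b+g .
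\end{equation}

Take any $w\in[b,b+g]$, and let $v$ be the highest-numbered vertex with
$\alpha_v^\tout\ge w$. By \eqref{eq:cross}, this vertex exists and $v\ge p>k$. Every
edge $(u,v)$ into $v$ has $\alpha_{uv}<w$:
\begin{itemize}
\item if $u>v$, then $\alpha_{uv}\le\alpha_u^\tout<w$ by the choice of $v$;
\item if $u\le v$, then $r_u\le r_v$, so $\alpha_{uv}\le\beta_{uv}<b\le w$ by
\eqref{eq:beta} and \eqref{eq:below}.
\end{itemize}
Thus $\alpha_v^\tin<w\le\alpha_v^\tout$. As $w$ was arbitrary,
\[
  [\,b,\,b+g\,]\ \subseteq\ \bigcup_{v}\ (\,\alpha_v^\tin,\,\alpha_v^\tout\,] .
\]
The interval belonging to $v$, which may be empty, has length $\rho_v^R$. Comparing
lengths gives $g\le\sigma(\alpha)$. \qed

\medskip
{\bf Remark.}
The lemma fails if its hypothesis is weakened to $\beta_v^\tin\le\beta_v^\tout$. For
example, if every vertex has a self-loop much heavier than its other edges, then
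$\sigma(\alpha)=0$, yet $\beta$ is balanced for all small $r$. This is the reason for
taking $\theta<\frac12$.

\section{Rate of convergence}\label{sec:rate}

We now obtain both theorems by applying Proposition~\ref{prop:total} to each graph
function that the algorithm visits.

\subsection{Proof of Theorem~\ref{thm:main}}
Let the raising phase run forever, and let $\alpha(t)$ be the graph function after $t$
operations. Write $s(t)=\mathrm{E}[\sigma(\alpha(t))]$, and let $\Psi(t)$ be the
expected total amount of raising done by operations $t+1,t+2,\dots$. Then
\begin{equation}\label{eq:two}
  \Psi(t)\le\frac{n^2}{2}\,s(t)
  \qquad\text{and}\qquad
  \Psi(t)-\Psi(t+1)=\frac{s(t)}{2n}.
\end{equation}
The inequality is Proposition~\ref{prop:total} applied to $\alpha(t)$, and shows in
particular that $\Psi(t)$ is finite. The equality holds because operation $t+1$ raises
a uniformly random vertex $v$ by $\rho_v^R/2$. Together they give
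$\Psi(t+1)\le(1-n^{-3})\Psi(t)$. Every raising imbalance is initially at most $\rho$,
so $s(0)\le n\rho$, and
\[
  s(T)\ \le\ 2n\,\Psi(T)\ \le\ 2n\,e^{-T/n^3}\,\Psi(0)\ \le\ n^4\rho\,e^{-T/n^3}
      \ \le\ \ep\delta/2 .
\]
By Markov's inequality, the raising phase ends with all raising imbalances at most
$\ep$, except with probability at most $\delta/2$.

By Lemma~\ref{lem:step}, every lowering imbalance is still at most $\rho$ when the
lowering phase begins. Condition on the raising phase and apply the same argument to
the reversed graph. It shows that the lowering phase ends with all lowering imbalances
at most $\ep$, except with probability at most $\delta/2$. By Lemma~\ref{lem:step}
again, this phase increases no raising imbalance. So the output is $\ep$-balanced with
probability at least $1-\delta$. It is equivalent to $A$ because every operation
preserves equivalence. The last assertion is the case $\delta=1/n$. \qed

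\subsection{Proof of Theorem~\ref{thm:sweep}}
Extend the raising phase by infinitely many further sweeps, and define $s(t)$ and
$\Psi(t)$ as above, but with $t$ counting sweeps and with no expectations. By
Lemma~\ref{lem:step}, $\rho_v^R$ does not decrease between the start of a sweep and the
operation at $v$. So the equality in \eqref{eq:two} is replaced by
$\Psi(t)-\Psi(t+1)\ge s(t)/2$. Hence $\Psi(t+1)\le(1-n^{-2})\Psi(t)$, and
$s(K)\le2\Psi(K)\le n^3\rho\,e^{-K/n^2}\le\ep$. The two phases combine as before. \qed

\section{Open problems}

{\bf 1.}\ \ Schulman and Sinclair ask for a rate of convergence when raising and
lowering operations are interleaved. Our argument does not provide one, because
lowering a neighbor of $v$ can destroy the positivity of $d_v$. Is there an analogue of
Proposition~\ref{prop:total} for the expected total movement under random balancing
operations?

{\bf 2.}\ \ The directed cycle requires $\Omega(n^3)$ operations
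(see~\cite{Chen,SS}). The factor $n$ inside the logarithm in Theorem~\ref{thm:main}
comes from passing between $\Psi$ and the largest imbalance at the two ends of a phase.
Do $O(n^3\log(2\rho/\ep))$ operations suffice?

\begin{thebibliography}{99}

\bibitem{AP}
J.~M. Altschuler and P.~A. Parrilo.
\newblock Near-linear convergence of the Random Osborne algorithm for Matrix Balancing.
\newblock {\em Mathematical Programming}, 198:363--397, 2023.

\bibitem{ANP}
G.~Amir, F.~Nazarov, and Y.~Peres.
\newblock Convergence rate of $\ell^p$-energy minimization on graphs: sharp polynomial
bounds and a phase transition at $p=3$.
\newblock arXiv:2508.19411, 2025.

\bibitem{CAD}
X.~Cai, J.~M. Altschuler, and J.~Diakonikolas.
\newblock Near-linear runtime for a classical matrix preconditioning algorithm.
\newblock arXiv:2503.16312, 2025.

\bibitem{Chen}
T.-Y. Chen.
\newblock Balancing sparse matrices for computing eigenvalues.
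\newblock Master's thesis, UC Berkeley, 1998.

\bibitem{Komornik}
V.~Komornik.
\newblock {\em Exact Controllability and Stabilization: The Multiplier Method}.
\newblock Masson and Wiley, 1994.

\bibitem{Osborne}
E.~E. Osborne.
\newblock On pre-conditioning of matrices.
\newblock {\em Journal of the ACM}, 7(4):338--345, 1960.

\bibitem{ORY1}
R.~Ostrovsky, Y.~Rabani, and A.~Yousefi.
\newblock Matrix balancing in $L_p$ norms: bounding the convergence rate of Osborne's
iteration.
\newblock In {\em Proceedings of the ACM-SIAM Symposium on Discrete Algorithms (SODA)},
2017. arXiv:1606.08083.

\bibitem{ORY2}
R.~Ostrovsky, Y.~Rabani, and A.~Yousefi.
\newblock Strictly balancing matrices in polynomial time using Osborne's iteration.
\newblock arXiv:1704.07406, 2017.

\bibitem{PR}
B.~N. Parlett and C.~Reinsch.
\newblock Balancing a matrix for calculation of eigenvalues and eigenvectors.
\newblock {\em Numerische Mathematik}, 13:293--304, 1969.

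\bibitem{Schneider}
H.~Schneider and M.~H. Schneider.
\newblock Max-balancing weighted directed graphs and matrix scaling.
\newblock {\em Mathematics of Operations Research}, 16(1):208--222, 1991.

\bibitem{SS}
L.~J. Schulman and A.~Sinclair.
\newblock Analysis of a classical matrix preconditioning algorithm.
\newblock {\em Journal of the ACM}, 64(2), 2017. arXiv:1504.03026.

\bibitem{YTO}
N.~E. Young, R.~E. Tarjan, and J.~B. Orlin.
\newblock Faster parametric shortest path and minimum balance algorithms.
\newblock {\em Networks}, 21:205--221, 1991.

\end{thebibliography}
\end{document}
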